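\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\C{\mathbb{C}}
\def\gl{\mathfrak{gl}}
\def\eps{\varepsilon}

\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{subsection}

\begin{document}
\title[Irreducible Hessenberg varieties]
{Irreducibility of type $A$ Hessenberg varieties via words and invariant subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the Hessenberg variety $\Hess(X,h)$ is irreducible, for an arbitrary $n\times n$ matrix $X$ and an arbitrary Hessenberg function with $h(i)>i$ for $i<n$. The answer is an inequality between two statistics on words, and it depends only on the sheet containing $X$. For non-scalar $X$, we show that irreducibility forces the Hessenberg scheme to be a reduced local complete intersection of the expected dimension. For the banded Hessenberg varieties of De Mari and Shayman, we reduce the criterion to explicit inequalities in the Jordan form of $X$.
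\end{abstract}

\maketitle

\section*{Introduction}

The flags with respect to which a matrix $X$ takes a banded Hessenberg form were first studied as an algebraic variety by F.~De Mari and M.~Shayman \cite{DS}, in connection with numerical eigenvalue algorithms. With C.~Procesi \cite{DPS}, they replaced the band by an arbitrary staircase, described by a function $h$. They proved that the resulting variety $\Hess(X,h)$ is smooth of dimension $d_h=\sum_i(h(i)-i)$ when $X$ has distinct eigenvalues. For other matrices the geometry is much less uniform. J.~Tymoczko showed that $\Hess(X,h)$ is always paved by affine spaces \cite{T1}, but that it can have irreducible components of different dimensions \cite{T2}. The closure relations among the cells are not known in general, so the paving does not say whether the variety is irreducible.

That question has been answered for several classes of pairs $(X,h)$. Regular nilpotent matrices are treated in \cite{AT,ADGH}, all regular matrices in \cite{P,AFZ}, and nilpotent matrices of rank one in \cite{T2}. E.~Insko and M.~Precup \cite{IP} found the components for semisimple $X$ and $h(i)=i+1$. The results closest to ours are two irreducibility criteria. The first, due to L.~Escobar, M.~Precup and J.~Shareshian \cite{EPS}, concerns Hessenberg varieties of codimension one. The second, due to M.~B.~Can, M.~Precup, J.~Shareshian and \"O.~U\u{g}urlu \cite{CPSU}, concerns semisimple matrices with two eigenvalues. More recently, M.~Harada, M.~Precup and C.~Robichaux \cite{HPR} have studied the dimension of $\Hess(X,h)$ as $X$ moves in a sheet, and they discuss irreducible components among their open questions.

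In this paper we answer the question for every $X$ and every \emph{connected} Hessenberg function, that is, one with $h(i)>i$ for $i<n$. Let $\lambda_1,\dots,\lambda_m$ be the column lengths of the Jordan diagrams of $X$, taken over all eigenvalues. Consider the words $w_1\cdots w_n$ in which the letter $t$ occurs $\lambda_t$ times. We prove in Theorem~\ref{thm:main} that, for non-scalar $X$, the variety $\Hess(X,h)$ is irreducible if and only if
\[
\#\{i<j \mid j>h(i),\ w_i=w_j\}<\#\{i<j\mid j\le h(i),\ w_i<w_j\}
\]
for every such word other than the weakly decreasing one. In that case the defining equations cut out a reduced local complete intersection of dimension $d_h$.

It follows that irreducibility is constant on sheets and is monotone both in $h$ and in the dominance order. For banded Hessenberg varieties the criterion takes a closed form (Theorem~\ref{thm:band}). In the cases treated in \cite{P,EPS,CPSU}, only the dimension of the largest eigenspace of $X$ matters. The closed form shows that this is no longer so in general.

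The main obstacle is that a count of dimensions cannot detect small components of a variety whose dimension exceeds $d_h$. We overcome it by exhibiting two disjoint nonempty open subsets whenever $X$ has a large eigenspace. They are defined by means of the reachable and unobservable subspaces of linear control theory \cite{Ka}. The remaining cases are handled with a coarse variant of the Schubert cell decomposition of \cite{T1}, together with the usual deformation of a matrix to a semisimple one inside its sheet \cite{Kr}.

If $h$ is not connected and $X$ has at least two eigenvalues, then $\Hess(X,h)$ is disconnected. We do not classify the irreducible varieties in the remaining situation, where $h$ is not connected and $X$ has a single eigenvalue. This is the setting of Springer fibers and varieties of invariant subspaces, and it behaves differently (Remark~\ref{rem:disconnected}).

Section~\ref{sec:def} fixes notation and recalls some standard facts. In Section~\ref{sec:words} we decompose $\Hess(X,h)$ into irreducible strata indexed by words. Section~\ref{sec:large} deals with operators having a large eigenspace, and Section~\ref{sec:main} contains the criterion and its consequences. The explicit inequalities are derived in Section~\ref{sec:explicit}. In Section~\ref{sec:comparison} we specialize them to the cases that were known before.

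\section{Hessenberg Varieties}
\label{sec:def}

Let $V=\C^n$, with standard basis $e_1,\dots,e_n$ and standard flag $F_\bullet$. Let $G=GL_n(\C)$, let $B\subset G$ be the stabilizer of $F_\bullet$, and let $\Fl=G/B$ be the variety of complete flags in $V$. We write $E_{ij}$ for the matrix units and $c_+=\max(c,0)$.

\subsection{Hessenberg Functions}

A \emph{Hessenberg function} is a weakly increasing map $h:\{1,\dots,n\}\to\{1,\dots,n\}$ with $h(i)\ge i$ for all $i$. We call a pair $i<j$ \emph{near} if $j\le h(i)$ and \emph{far} otherwise. The number of near pairs is $d_h=\sum_i(h(i)-i)$. The \emph{width} of $h$ is
\[
\kappa=\kappa(h)=\min\{h(i)-i\mid h(i)<n\},
\]
with $\kappa=\infty$ if $h(1)=n$. Thus every pair with $j-i\le\kappa$ is near, and $h$ is connected exactly when $\kappa\ge1$. For $1\le k\le n-2$, the \emph{band} $h_k(i)=\min(i+k,n)$ is the smallest Hessenberg function of width $k$.

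\begin{defin}[\cite{DS,DPS}]
For $X\in\gl_n$, the \emph{Hessenberg variety} is
\[
\Hess(X,h)=\{V_\bullet\in\Fl\mid XV_i\subset V_{h(i)}\text{ for all }i\}.
\]
\end{defin}

Let $N\subset\gl_n$ be the span of the $E_{ij}$ for far pairs $i<j$. Let $H$ be the space of matrices $x$ with $x_{ji}=0$ for all far pairs $i<j$. Both are stable under conjugation by $B$, and each is the orthogonal complement of the other under the trace form. A flag $gF_\bullet$ lies in $\Hess(X,h)$ if and only if $g^{-1}Xg\in H$. The \emph{Hessenberg scheme} is the zero scheme of the section $g\mapsto g^{-1}Xg$ of the vector bundle $G\times_B(\gl_n/H)$. It is the fiber over $X$ of the projective morphism
\[
\pi:G\times_BH\to\gl_n,\qquad (g,x)\mapsto gxg^{-1}.
\]

\begin{lem}
\label{lem:basic}
\begin{enumerate}
\item The variety $\Hess(X,h)$ is nonempty and each of its components has dimension at least $d_h$. If its dimension is $d_h$, then the Hessenberg scheme is a local complete intersection.
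\item If $x=g^{-1}Xg\in H$, the tangent space to the Hessenberg scheme at $gF_\bullet$ has dimension $d_h+\dim\{y\in N\mid xy=yx\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Any $X$-invariant flag lies in $\Hess(X,h)$. The scheme is locally defined by $\binom n2-d_h$ equations in a smooth variety of dimension $\binom n2$, which gives (1). The differential of the section at $gF_\bullet$ is induced by the map $\gl_n\to\gl_n/H$, $u\mapsto[x,u]$. The trace form identifies the dual of its cokernel with the centralizer of $x$ in $N$, which gives (2).
\end{proof}

\subsection{The Flag of an Operator}
\label{sec:flag}

Write the minimal polynomial of $X$ as $(T-z_1)\cdots(T-z_m)$, listing equal roots consecutively. Put $W_0=0$ and
\[
W_t=\ker\,(X-z_1)\cdots(X-z_t),\qquad \lambda_t=\dim W_t/W_{t-1}\qquad(1\le t\le m).
\]
Then $(X-z_t)W_t\subset W_{t-1}$, and every operator commuting with $X$ preserves $W_\bullet$. The numbers $\lambda_t$ with $z_t=z$ are the column lengths of the \emph{Jordan diagram} at $z$, whose rows are the sizes of the Jordan blocks with eigenvalue $z$. In particular,
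\[
\gamma(X)=\max_t\lambda_t
\]
is the largest dimension of an eigenspace of $X$. We denote by $\lambda(X)$ the partition of $n$ with parts $\lambda_1,\dots,\lambda_m$. The level sets of $X\mapsto\lambda(X)$ are the sheets of $\gl_n$ (see \cite{Kr}).

Let $\mathcal P$ be the variety of flags $0=W'_0\subset\dots\subset W'_m=V$ with $\dim W'_t/W'_{t-1}=\lambda_t$.

\begin{lem}
\label{lem:pair}
Let $x\in\gl_n$ and $W'_\bullet\in\mathcal P$ satisfy $(x-z_t)W'_t\subset W'_{t-1}$ for all $t$. Then $(x,W'_\bullet)$ is conjugate to $(X,W_\bullet)$ if and only if the map
\[
x-z_t:W'_{t+1}/W'_t\to W'_t/W'_{t-1}
\]
is injective whenever $z_t=z_{t+1}$.
\end{lem}

\begin{proof}
For $(X,W_\bullet)$ these maps are injective by the definition of $W_t$. Conversely, suppose that they are injective, and let the eigenvalue $z$ occupy the indices $a+1,\dots,b$. Then $W'_a$ is the sum of the generalized eigenspaces of $x$ for $z_1,\dots,z_a$, and $W'_b$ is the direct sum of $W'_a$ and the generalized eigenspace for $z$. By injectivity, the kernel of $(x-z)^j$ on $W'_b/W'_a$ is $W'_{a+j}/W'_a$ for $0\le j\le b-a$. So $x$ has the same Jordan form as $X$, and $W'_t=\ker\,(x-z_1)\cdots(x-z_t)$. Any element conjugating $x$ to $X$ therefore carries $W'_\bullet$ to $W_\bullet$.
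\end{proof}

\section{The Stratification by Words}
\label{sec:words}

In this section $X$ and $h$ are arbitrary. We sort the points of $\Hess(X,h)$ according to their position relative to $W_\bullet$.

\subsection{The Strata}

A \emph{word} is a sequence $w=w_1\cdots w_n$ in which each letter $t\in\{1,\dots,m\}$ occurs $\lambda_t$ times. We denote the weakly decreasing word by $w^\circ$.

\begin{defin}
The \emph{excess} of a word $w$ is
\[
\eps(w)=\#\{\text{far pairs }i<j\mid w_i=w_j\}-\#\{\text{near pairs }i<j\mid w_i<w_j\}.
\]
Let $p_t(k)$ be the position of the $k$-th occurrence of $t$ in $w$. We call $w$ \emph{admissible} if
\[
p_t(k)\le h(p_{t+1}(k))\quad\text{whenever }z_t=z_{t+1}\text{ and }1\le k\le\lambda_{t+1}.
\]
\end{defin}

The last condition makes sense because $z_t=z_{t+1}$ implies $\lambda_t\ge\lambda_{t+1}$. For semisimple $X$ every word is admissible.

Let $W^w_\bullet\in\mathcal P$ be the flag in which $W^w_t$ is spanned by the $e_i$ with $w_i\le t$. The Lie algebra of its stabilizer $P^w$ is spanned by the $E_{ij}$ with $w_i\le w_j$. Put
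\[
G_w=\{g\in G\mid gW^w_\bullet=W_\bullet\},\qquad \Omega_w=\{gF_\bullet\mid g\in G_w\}.
\]
By the Bruhat decomposition, the $\Omega_w$ are the distinct orbits on $\Fl$ of the stabilizer of $W_\bullet$. Since $\Omega_w\cong P^w/(P^w\cap B)$, we have
\begin{equation}
\label{eq:orbit}
\dim\Omega_w=\#\{i<j\mid w_i\ge w_j\}.
\end{equation}
In particular, $\Omega_{w^\circ}$ is the open orbit. Set $Z_w=\Hess(X,h)\cap\Omega_w$.

\begin{prop}
\label{prop:strata}
The stratum $Z_w$ is nonempty if and only if $w$ is admissible. In that case it is irreducible of dimension $d_h+\eps(w)$.
\end{prop}

\begin{proof}
Consider the affine space
\[
A=\diag(z_{w_1},\dots,z_{w_n})+\operatorname{span}\{E_{ij}\mid w_i<w_j\}
\]
and the map $\phi:G_w\to A$, $g\mapsto g^{-1}Xg$. For $x\in A$, let $x^{(t)}$ be the submatrix whose rows are the positions of $t$ and whose columns are the positions of $t+1$. By Lemma~\ref{lem:pair}, the image of $\phi$ is the open set $A'$ on which $x^{(t)}$ is injective whenever $z_t=z_{t+1}$. The preimage of $Z_w$ in $G_w$ is $\phi^{-1}(A'\cap H)$.

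If $x\in H$, the first $k$ columns of $x^{(t)}$ are supported in rows of index at most $h(p_{t+1}(k))$. They can be independent only if $p_t(k)\le h(p_{t+1}(k))$. Conversely, suppose that $w$ is admissible. We obtain a point of $A'\cap H$ by adding to $\diag(z_{w_1},\dots,z_{w_n})$ the matrix units $E_{p_t(k),\,p_{t+1}(k)}$ for $z_t=z_{t+1}$ and $k\le\lambda_{t+1}$. This proves the first assertion.

The map $\phi$ is equivariant for $P^w$, which acts transitively on $G_w$ and on $A'$. So $\phi$ is smooth. Its fibers are cosets of the centralizer of $X$ in $G$, which is irreducible because it is open in a vector space. Now $A\cap H$ is an affine subspace of $A$, of codimension
\[
c=\#\{\text{far pairs }i<j\mid w_i>w_j\}.
\]
Hence, for admissible $w$, the variety $\phi^{-1}(A'\cap H)$ is irreducible of codimension $c$ in $G_w$. It follows that $Z_w$ is irreducible of codimension $c$ in $\Omega_w$. By \eqref{eq:orbit}, its dimension is the number of near pairs with $w_i\ge w_j$ plus the number of far pairs with $w_i=w_j$. This equals $d_h+\eps(w)$.
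\end{proof}

\begin{cor}
\label{cor:open}
If $\gamma(X)\le\kappa(h)$, then $Z_{w^\circ}$ is a nonempty irreducible open subset of $\Hess(X,h)$ of dimension $d_h$, and the Hessenberg scheme is smooth at each of its points.
\end{cor}

\begin{proof}
In $w^\circ$ we have $p_t(k)=p_{t+1}(k)+\lambda_{t+1}$, and $\lambda_{t+1}\le\kappa$. So $w^\circ$ is admissible. Two equal letters of $w^\circ$ are less than $\kappa$ apart, so $w^\circ_i>w^\circ_j$ for every far pair $i<j$. Thus $\eps(w^\circ)=0$, and $N$ meets the Lie algebra of $P^{w^\circ}$ trivially. For $g\in G_{w^\circ}$, that Lie algebra contains the centralizer of $g^{-1}Xg$. The result follows from Proposition~\ref{prop:strata} and Lemma~\ref{lem:basic}.
\end{proof}

\subsection{Degeneration from the Semisimple Case}

Words that are not admissible still give information about $\Hess(X,h)$.

\begin{prop}
\label{prop:degen}
For every word $w$,
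\[
\dim\left(\Hess(X,h)\cap\overline{\Omega}_w\right)\ge d_h+\eps(w).
\]
\end{prop}

\begin{proof}
Choose distinct numbers $c_1,\dots,c_m$ and an operator $S$ with $(S-c_t)W_t\subset W_{t-1}$ for all $t$. For all but finitely many $u\in\C$ the numbers $z_t+uc_t$ are distinct. For such $u$, the operator $X+uS$ is semisimple, and the flag attached to it by this ordering of its eigenvalues is $W_\bullet$. Proposition~\ref{prop:strata} then shows that $\Hess(X+uS,h)\cap\Omega_w$ is nonempty of dimension $d_h+\eps(w)$. The varieties $\Hess(X+uS,h)\cap\overline\Omega_w$ are the fibers of a projective morphism to the $u$-line. Upper semicontinuity of fiber dimension gives the inequality at $u=0$.
\end{proof}

\begin{cor}
\label{cor:dim}
One has $\dim\Hess(X,h)=d_h+\max_w\eps(w)$, where the maximum is over all words. If this maximum is zero, the irreducible components of $\Hess(X,h)$ are the closures of the $Z_w$ for admissible $w$ with $\eps(w)=0$.
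\end{cor}

\begin{proof}
Combine Propositions~\ref{prop:strata} and~\ref{prop:degen} with Lemma~\ref{lem:basic}(1).
\end{proof}

We record this corollary for later use and do not claim it as new. For the dimension along a sheet, and for the description of components by top-dimensional cells when the dimension is $d_h$, see \cite{HPR}.

\section{Operators with a Large Eigenspace}
\label{sec:large}

Throughout this section we assume that $X$ is not scalar and that
\[
1\le\kappa=\kappa(h)<\gamma(X).
\]
We will show that $\Hess(X,h)$ is reducible.

For each eigenvalue of $X$, select its $\kappa$ largest Jordan blocks, or all of them if there are fewer. Let $M$ be the sum of the selected blocks and $M'$ the sum of the others. Thus $V=M\oplus M'$, and $M$ is generated by $\kappa$ vectors as a $\C[X]$-module. Put $s=\dim M$. Then
\[
\kappa<s<n.
\]
Indeed, some eigenvalue has more than $\kappa$ blocks, so $s<n$. That eigenvalue contributes at least $\kappa$ to $s$. If it contributes exactly $\kappa$, then all of its blocks have size one, and the non-scalar operator $X$ has a second eigenvalue, which also contributes.

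\subsection{Two Invariant Subspaces}

For a subspace $L\subset V$, let
\[
L^+=\sum_{j=0}^{n-1}X^jL,\qquad L^-=\{v\in V\mid X^jv\in L\text{ for }0\le j<n\}.
\]
These are the smallest invariant subspace containing $L$ and the largest invariant subspace contained in $L$. On a Grassmannian, $\dim L^+$ is lower semicontinuous and $\dim L^-$ is upper semicontinuous.

\begin{lem}
\label{lem:upper}
Let $L_1\subset L_2$ be subspaces with $\dim L_2/L_1=\kappa$ and $XL_1\subset L_2$. Then $\dim L_2^+-\dim L_1^-\le s$.
\end{lem}

\begin{proof}
Put $U=L_2^+/L_1^-$, and let $U_1\subset U_2$ be the images of $L_1$ and $L_2$ in $U$. Then $U_1$ contains no nonzero invariant subspace, and $U_2$ lies in no proper invariant subspace of $U$. Let $z\in\C$. The subspace $U_2+(X-z)U$ is invariant, so it equals $U$. Therefore the map
\[
X-z:U/U_1\to U/U_2
\]
is surjective, and its kernel has dimension $\kappa$. The $z$-eigenspace of $U$ meets $U_1$ trivially, so it embeds in this kernel. Thus each Jordan diagram of $U$ has at most $\kappa$ rows. Since $U$ is a subquotient of $V$, each of these diagrams is contained in the corresponding diagram of $V$. Hence $\dim U\le s$.
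\end{proof}

\begin{lem}
\label{lem:flags}
Let $0\le a\le n-\kappa$ and $b=a+\kappa$. Then $\Hess(X,h_\kappa)$ contains a flag with $\dim V_b^+\ge\min(n,a+s)$. It also contains a flag with $\dim V_a^-\le(b-s)_+$.
\end{lem}

\begin{proof}
Choose linearly independent generators $v_1,\dots,v_\kappa$ of the $\C[X]$-module $M$. For $\kappa<j\le s$, let $v_j=Xv_{j-\kappa}$ if this vector is outside the span of $v_1,\dots,v_{j-1}$. Otherwise let $v_j$ be any vector of $M$ outside that span. The spans $M_i$ of $v_1,\dots,v_i$ satisfy $XM_i\subset M_{\min(i+\kappa,s)}$.

Choose a complete invariant flag $M'_\bullet$ in $M'$, put $p=\min(a,n-s)$, and define
\[
V_i=\begin{cases}
M'_i&\text{if }i\le p,\\
M'_p\oplus M_{i-p}&\text{if }p\le i\le p+s,\\
M'_{i-s}\oplus M&\text{if }i\ge p+s.
\end{cases}
\]
This flag lies in $\Hess(X,h_\kappa)$. Since $b\ge p+\kappa$, the space $V_b$ contains $M'_p\oplus M_\kappa$. So $V_b^+$ contains $M'_p\oplus M$, which has dimension $p+s=\min(n,a+s)$.

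For the second assertion, apply the first to the transpose of $X$ acting on $V^*$, with $(n-b,n-a)$ in place of $(a,b)$. The transpose has the same Jordan form, and hence the same $s$. We obtain a flag $V'_\bullet$ in $V^*$, and we let $V_i$ be the annihilator of $V'_{n-i}$. Then $V_\bullet\in\Hess(X,h_\kappa)$, and $V_a^-$ is the annihilator of $(V'_{n-a})^+$. Its dimension is at most $n-\min(n,n-b+s)=(b-s)_+$.
\end{proof}

\subsection{Reducibility}

\begin{prop}
\label{prop:large}
If $X$ is not scalar and $1\le\kappa(h)<\gamma(X)$, then $\Hess(X,h)$ is reducible.
\end{prop}

\begin{proof}
Choose $a\ge1$ such that $b=h(a)$ satisfies $b=a+\kappa<n$. The conditions
\[
\dim V_b^+\ge\min(n,a+s)\qquad\text{and}\qquad\dim V_a^-\le(b-s)_+
\]
define two open subsets of $\Hess(X,h)$. Both are nonempty by Lemma~\ref{lem:flags}, since $h_\kappa\le h$. A flag lying in both would satisfy
\[
\dim V_b^+-\dim V_a^-\ge\min(n,\ a+s,\ n-b+s,\ 2s-\kappa).
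\]
Each of the four numbers on the right exceeds $s$, which contradicts Lemma~\ref{lem:upper}. So the two open subsets are disjoint.
\end{proof}

\section{Arbitrary Operators}
\label{sec:main}

\subsection{The Criterion}

If $X$ is scalar, then $\Hess(X,h)=\Fl$. For all other operators we have the following.

\begin{theo}
\label{thm:main}
Let $h$ be a connected Hessenberg function and let $X$ be a non-scalar matrix. The following conditions are equivalent.
\begin{enumerate}
\item The variety $\Hess(X,h)$ is irreducible.
\item One has $\eps(w)<0$ for every word $w\ne w^\circ$.
\item The Hessenberg scheme is a reduced and irreducible local complete intersection of dimension $d_h$.
\end{enumerate}
They imply that $\gamma(X)\le\kappa(h)$.
\end{theo}

\begin{proof}
Assume (1). Proposition~\ref{prop:large} gives $\gamma(X)\le\kappa(h)$. By Corollary~\ref{cor:open}, the stratum $Z_{w^\circ}$ is then dense, and $\dim\Hess(X,h)=d_h$. For $w\ne w^\circ$, the closed set $\Hess(X,h)\cap\overline\Omega_w$ does not meet $Z_{w^\circ}$, so its dimension is less than $d_h$. Proposition~\ref{prop:degen} now yields (2).

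Still assuming (1), the Hessenberg scheme is a local complete intersection by Lemma~\ref{lem:basic}, and so it is Cohen--Macaulay. It is generically smooth by Corollary~\ref{cor:open}. Hence it is reduced, and (3) holds. Clearly (3) implies (1).

Finally, assume (2). By Proposition~\ref{prop:strata}, the complement of $Z_{w^\circ}$ in $\Hess(X,h)$ has dimension less than $d_h$. By Lemma~\ref{lem:basic} it contains no component. So $Z_{w^\circ}$ is nonempty and dense. Since $Z_{w^\circ}$ is irreducible, (1) follows.
\end{proof}

\subsection{Some Consequences}

\begin{cor}
\label{cor:monotone}
Let $h\le h'$ be connected Hessenberg functions. Let $X$ and $X'$ be non-scalar matrices with $\lambda(X')\le\lambda(X)$ in the dominance order. If $\Hess(X,h)$ is irreducible, then so is $\Hess(X',h')$. In particular, for connected $h$, irreducibility is constant on each sheet.
\end{cor}

\begin{proof}
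Enlarging $h$ cannot increase the excess of a word, so we may assume that $h'=h$. Condition (2) of Theorem~\ref{thm:main} involves $X$ only through the sequence $(\lambda_1,\dots,\lambda_m)$. Its validity is unchanged when this sequence is permuted, because the eigenvalues of a semisimple matrix may be listed in any order. So irreducibility depends only on $\lambda(X)$, and we may take $X$ and $X'$ to be nilpotent.

The hypothesis now says that $\dim\ker (X')^j\le\dim\ker X^j$ for all $j$. Hence $X$ lies in the closure of the conjugacy class of $X'$ \cite{G}. The projective morphism $\pi$ has smooth source and target, whose dimensions differ by $d_h$. It is therefore flat over the open subset of $\gl_n$ where its fibers have dimension $d_h$. For a flat proper morphism, the locus in the base over which the fibers are geometrically integral is open \cite[12.2.4]{EGA}. So the matrices satisfying condition (3) form an open, conjugation invariant set. This set contains $X$, and hence $X'$.
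\end{proof}

\begin{cor}
Suppose that $\gamma(X)\le\kappa(h)$. Then $\Hess(X,h)$ is equidimensional if and only if $\eps(w)\le0$ for all words $w$.
\end{cor}

\begin{proof}
By Corollary~\ref{cor:open} there is a component of dimension $d_h$, and no component has smaller dimension. Now apply Corollary~\ref{cor:dim}.
\end{proof}

Theorem~\ref{thm:main} also lets us pass from singularities of the scheme to singularities of the underlying variety.

\begin{cor}
Let $h$ be connected with $h(1)<n$, and let $X$ be non-scalar. Then the reduced variety $\Hess(X,h)$ is smooth if and only if $X$ has $n$ distinct eigenvalues.
\end{cor}

\begin{proof}
If $X$ has distinct eigenvalues, smoothness is proved in \cite{DPS}. The variety is then also irreducible, since no letter is repeated and every word $w\ne w^\circ$ has $w_i<w_{i+1}$ for some $i$. Zariski's connectedness theorem, applied to $\pi$, shows that $\Hess(X,h)$ is connected for every $X$.

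Suppose now that the reduced variety is smooth. It is then irreducible, so the Hessenberg scheme is smooth of dimension $d_h$ by Theorem~\ref{thm:main}. If $X$ had a repeated eigenvalue, it would be conjugate to an upper triangular matrix $x$ with $x_{11}=x_{nn}$. This matrix commutes with $E_{1n}\in N$, contrary to Lemma~\ref{lem:basic}(2).
\end{proof}

\section{Explicit Inequalities}
\label{sec:explicit}

We now assume that $1\le\kappa(h)<\infty$. Let $\delta_1\ge\delta_2\ge\cdots$ be the list, with multiplicities, of the positive numbers among
\[
\lambda_t-1,\ \lambda_t-3,\ \lambda_t-5,\ \dots\qquad(1\le t\le m),
\]
continued by zeros. For $r\ge0$ put
\[
D_X(r)=\delta_1+\dots+\delta_r,\qquad C_\kappa(r)=\sum_{i=1}^r(\kappa-i+1)_+.
\]
Since $k(\lambda_t-k)$ is the sum of the first $k$ terms of the sequence $\lambda_t-1,\lambda_t-3,\dots$, we have
\[
D_X(r)=\max\Big\{\sum_tk_t(\lambda_t-k_t)\ \Big|\ k_t\in\mathbb{Z}_{\ge0},\ \sum_tk_t\le r\Big\},
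\]
and the maximum is attained with $k_t\le\lambda_t/2$ for all $t$.

\subsection{A Second Interpretation of the Excess}

Consider the variety
\[
Y=\{(y,W'_\bullet)\in N\times\mathcal P\mid yW'_t\subset W'_t\text{ for all }t\},
\]
and let $Y^*$ be the open subset where $y\ne0$.

\begin{lem}
\label{lem:dual}
If $\dim Y^*\le\dim\mathcal P$, then $\eps(w)\le0$ for all words $w$. If $\dim Y^*<\dim\mathcal P$, then $\eps(w)<0$ for all $w\ne w^\circ$.
\end{lem}

\begin{proof}
The orbit $BW^w_\bullet\subset\mathcal P$ has dimension $\#\{i<j\mid w_i>w_j\}$, while $\dim\mathcal P=\#\{i<j\mid w_i\ne w_j\}$. The part of $Y$ lying over this orbit is a vector bundle, whose rank is the number of far pairs $i<j$ with $w_i\le w_j$. Its total space therefore has dimension $\dim\mathcal P+\eps(w)$. This total space is the union of the zero section and a subset of $Y^*$. The zero section has dimension at most $\dim\mathcal P$, with equality only for $w=w^\circ$.
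\end{proof}

We estimate $\dim Y^*$ by projecting to $N$. We say that a nilpotent operator $y$ has \emph{columns} $\rho=(\rho_1\ge\rho_2\ge\cdots)$ if $\rho_b=\dim\ker y^b-\dim\ker y^{b-1}$, and we put
\[
e(\rho)=\sum_{a<b}\rho_a\rho_b=\binom{\rho_1+\rho_2+\cdots}{2}-\sum_b\binom{\rho_b}2.
\]

\begin{lem}
\label{lem:N}
The set of $y\in N$ with columns $\rho$ has dimension at most
\[
e(\rho)-\sum_{b\ge2}C_\kappa(\rho_b).
\]
\end{lem}

\begin{proof}
As in \cite{S}, we follow the Jordan diagrams of the restrictions $y_j=y|_{F_j}$. The diagram of $y_j$ is obtained from that of $y_{j-1}$ by adding a box, say in row $i_j$ and column $b_j$. There are finitely many such sequences of boxes, so we may fix one. We bound the dimension of the set of possible vectors $v=ye_j\in F_{j-1}$ when $y_{j-1}$ is given. Write $i=i_j$ and $b=b_j$.

Since $\ker y_j^b$ is larger than $\ker y_{j-1}^b$, it contains a vector $e_j-u$ with $u\in F_{j-1}$. Hence
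\[
v\in\im y_{j-1}+\ker y_{j-1}^{b-1}.
\]
The codimension of this subspace in $F_{j-1}$ is the number of Jordan blocks of $y_{j-1}$ of size at least $b$, which is $i-1$. So $v$ lies in a given space of dimension $j-i$.

If $b\ge2$, then $v\ne0$. Because $y\in N$, we then have $j>\kappa+1$ and $v\in F_{j-\kappa-1}$. So in this case $v$ lies in a given space of dimension $j-i-(\kappa-i+1)_+$. Summing over $j$ and using $\sum_j(j-i_j)=e(\rho)$ gives the result.
\end{proof}

\begin{lem}
\label{lem:P}
If $y\in\gl_n$ is nilpotent with columns $\rho$, then the variety of $y$-invariant flags in $\mathcal P$ has dimension at most
\[
\dim\mathcal P-e(\rho)+\sum_{b\ge2}D_X(\rho_b).
\]
\end{lem}

\begin{proof}
Consider the invariant flags for which $y$ acts on $W'_t/W'_{t-1}$ with given columns $\rho^t$, for $1\le t\le m$. By \cite{S}, the variety of complete flags invariant under a nilpotent operator with columns $\rho$ has dimension $\sum_b\binom{\rho_b}2$. Applying this to $y$ and to its subquotients, we see that the flags under consideration form a set of dimension at most
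\[
\sum_b\binom{\rho_b}2-\sum_{t,b}\binom{\rho^t_b}2=\dim\mathcal P-e(\rho)+\sum_te(\rho^t).
\]
Put $\sigma_b=\sum_t\rho^t_b$. Then
\[
\sum_te(\rho^t)\le\sum_{b\ge2}\sum_t\rho^t_b(\lambda_t-\rho^t_b)\le\sum_{b\ge2}D_X(\sigma_b).
\]

It remains to replace $\sigma$ by $\rho$. The operator induced by $y$ on $\bigoplus_tW'_t/W'_{t-1}$ has columns $\sigma$. Comparing the ranks of $j$-th powers gives
\[
\sum_{b>j}\sigma_b\le\rank y^j=\sum_{b>j}\rho_b\qquad(j\ge1).
\]
For any partition $\tau$ and any $c\ge1$ we have
\[
\sum_{b\ge2}\min(\tau_b,c)=\min_{j\ge1}\Big((j-1)c+\sum_{b>j}\tau_b\Big).
\]
So this quantity is no larger for $\sigma$ than for $\rho$. Finally,
\[
D_X(r)=\sum_{c\ge1}(\delta_c-\delta_{c+1})\min(r,c),
\]
and the coefficients are nonnegative. Hence $\sum_{b\ge2}D_X(\sigma_b)\le\sum_{b\ge2}D_X(\rho_b)$.
\end{proof}

\begin{prop}
\label{prop:sufficient}
Let $X$ be non-scalar and let $h$ have width $\kappa$, with $1\le\kappa<\infty$. If $D_X(r)\le C_\kappa(r)$ for all $r\ge1$, then $\dim\Hess(X,h)=d_h$. If all of these inequalities are strict, then $\Hess(X,h)$ is irreducible.
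\end{prop}

\begin{proof}
By Lemmas~\ref{lem:N} and~\ref{lem:P}, the part of $Y$ on which $y$ has columns $\rho$ has dimension at most
\[
\dim\mathcal P+\sum_{b\ge2}\big(D_X(\rho_b)-C_\kappa(\rho_b)\big).
\]
On $Y^*$ we have $\rho_2\ge1$. The assertions now follow from Lemma~\ref{lem:dual}, Corollary~\ref{cor:dim} and Theorem~\ref{thm:main}.
\end{proof}

\subsection{The Banded Case}

For the Hessenberg varieties of \cite{DS}, these sufficient conditions are also necessary.

\begin{theo}
\label{thm:band}
Let $1\le k\le n-2$ and let $X$ be non-scalar. Then $\Hess(X,h_k)$ is irreducible if and only if
\[
\delta_1+\dots+\delta_r<k+(k-1)_++\dots+(k-r+1)_+\qquad\text{for all }r\ge1.
\]
It has the expected dimension $d_{h_k}$ if and only if the corresponding weak inequalities hold.
\end{theo}

\begin{proof}
By Proposition~\ref{prop:sufficient}, only necessity remains. Given $r\ge1$, choose integers $0\le k_t\le\lambda_t/2$ with $q=\sum_tk_t\le r$ and $\sum_tk_t(\lambda_t-k_t)=D_X(r)$. Let $w$ be the word that begins with $k_t$ copies of each letter $t$, in weakly decreasing order, and continues with the remaining letters in weakly decreasing order.

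Call a pair $i<j$ crossing if $i\le q<j$. Exactly $D_X(r)$ crossing pairs have $w_i=w_j$, and every pair with $w_i<w_j$ is crossing. At most $C_k(q)\le C_k(r)$ crossing pairs are near. Hence
\[
\eps(w)\ge D_X(r)-C_k(r).
\]
If $D_X(r)>C_k(r)$, the dimension therefore exceeds $d_{h_k}$ by Corollary~\ref{cor:dim}.

Suppose now that $\Hess(X,h_k)$ is irreducible and $D_X(r)\ge C_k(r)$. Then $q\ge1$, since $C_k(r)>0$. By Theorem~\ref{thm:main} we have $w=w^\circ$ and $\gamma(X)\le k$. A letter with $k_t>0$ occurs in both parts of $w$, so there is exactly one such letter $t$. But then
\[
D_X(r)=q(\lambda_t-q)\le q(k-q)<qk-\binom q2\le C_k(q)\le C_k(r),
\]
a contradiction.
\end{proof}

For instance, let $X$ be non-scalar. For $k=1$ the variety is irreducible only when $X$ is regular. For $k=2$ it is irreducible exactly when $\lambda(X)$ is $(1^n)$, $(2,1^{n-2})$ or $(2,2,1^{n-4})$.

\section{A Comparison With Earlier Criteria}
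\label{sec:comparison}

We end with two situations in which the necessary condition $\gamma(X)\le\kappa(h)$ is also sufficient.

\subsection{At Most Two Large Parts}

\begin{cor}
\label{cor:two}
Let $h$ be connected and let $X$ be non-scalar. Suppose that at most two parts of $\lambda(X)$ exceed $1$. Then $\Hess(X,h)$ is irreducible if and only if $h(i)\ge\min(i+\gamma(X),n)$ for all $i$.
\end{cor}

\begin{proof}
The condition says that $\gamma(X)\le\kappa$, so it is necessary. Assume that it holds, and that $\kappa<\infty$, since otherwise $\Hess(X,h)=\Fl$. Then $\delta_1<\kappa$, and for all $r$ we have
\[
\delta_r\le\big(\kappa-1-2\lfloor(r-1)/2\rfloor\big)_+\le(\kappa-r+1)_+.
\]
So Proposition~\ref{prop:sufficient} applies.
\end{proof}

For $\lambda(X)=(1^n)$ we recover the irreducibility of regular Hessenberg varieties with connected $h$ \cite{P,AFZ}. For $\lambda(X)=(p,q)$, the functions $i\mapsto h(i)-p$ allowed by the corollary are the Hessenberg functions on $\{1,\dots,q\}$. They are counted by a Catalan number, as was found for semisimple $X$ in \cite{CPSU}. Among connected Hessenberg functions, the same list is valid for a square-zero matrix of rank $q$.

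\subsection{A Single Incidence Condition}

\begin{cor}
\label{cor:corner}
Let $1\le a<b<n$ and let $X$ be non-scalar. The variety of complete flags with $XV_a\subset V_b$ is irreducible if and only if $\gamma(X)\le b-a$.
\end{cor}

\begin{proof}
This is $\Hess(X,h)$ with $h(i)=b$ for $i\le a$ and $h(i)=n$ for $i>a$. Its width is $\kappa=b-a$, so the condition is necessary.

The space $N$ is a block of size $a\times(n-b)$, and all of its elements have square zero. Those of rank $r$ have columns $\rho=(n-r,r)$. When they exist, they form a set of dimension $r(a+n-b-r)=e(\rho)-r\kappa$. If $\gamma(X)\le\kappa$, then $D_X(r)\le r(\kappa-1)$. Lemma~\ref{lem:P} now gives $\dim Y^*<\dim\mathcal P$, and we conclude by Lemma~\ref{lem:dual} and Theorem~\ref{thm:main}.
\end{proof}

For $a=1$ and $b=n-1$, the variety is thus reducible exactly when $X-z$ has rank one for some $z\in\C$. This is the codimension one case treated in \cite{EPS}.

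\begin{rem}{\upshape
The numbers $\gamma(X)$ and $\kappa(h)$ do not decide irreducibility in general. Let $n=6$ and let $X$ be semisimple with three eigenvalues, each of multiplicity two. The functions $(4,4,6,6,6,6)$ and $(3,4,5,6,6,6)$ both have width two. The first gives an irreducible variety by Corollary~\ref{cor:corner}. The second gives a reducible variety of dimension $9$ by Theorem~\ref{thm:band}. Here the word $321321$ has excess zero, and the flags for which $V_3$ is a sum of three lines, one from each eigenspace, form a component.}
\end{rem}

\begin{rem}
\label{rem:disconnected}{\upshape
Suppose that $h(i)=i$ for some $i<n$. Then $V_i$ is invariant, and the characteristic polynomial of $X|_{V_i}$ is locally constant on $\Hess(X,h)$. If $X$ has at least two eigenvalues, this polynomial takes more than one value, and the variety is disconnected. So Theorem~\ref{thm:main} decides irreducibility for all Hessenberg functions unless $X$ has a single eigenvalue.

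For such $X$, the assumption that $h$ is connected cannot be dropped. If $X\ne0$ is nilpotent and $h=(1,n,\dots,n)$, then $\Hess(X,h)$ is a bundle of flag varieties over $\mathbb P(\ker X)$. It is irreducible, although its dimension exceeds $d_h$ as soon as $\dim\ker X\ge2$.}
\end{rem}

\begin{thebibliography}{ADGH}

\bibitem[ADGH]{ADGH}
H.~Abe, L.~DeDieu, F.~Galetto and M.~Harada, \emph{Geometry of Hessenberg varieties with applications to Newton--Okounkov bodies}, Selecta Math. (N.S.) \textbf{24} (2018), 2129--2163.

\bibitem[AFZ]{AFZ}
H.~Abe, N.~Fujita and H.~Zeng, \emph{Geometry of regular Hessenberg varieties}, Transform. Groups \textbf{25} (2020), 305--333.

\bibitem[AT]{AT}
D.~Anderson and J.~Tymoczko, \emph{Schubert polynomials and classes of Hessenberg varieties}, J. Algebra \textbf{323} (2010), 2605--2623.

\bibitem[CPSU]{CPSU}
M.~B.~Can, M.~Precup, J.~Shareshian and \"O.~U\u{g}urlu, \emph{$K$-orbit closures and Hessenberg varieties}, preprint (2023).

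\bibitem[DPS]{DPS}
F.~De Mari, C.~Procesi and M.~A.~Shayman, \emph{Hessenberg varieties}, Trans. Amer. Math. Soc. \textbf{332} (1992), 529--534.

\bibitem[DS]{DS}
F.~De Mari and M.~A.~Shayman, \emph{Generalized Eulerian numbers and the topology of the Hessenberg variety of a matrix}, Acta Appl. Math. \textbf{12} (1988), 213--235.

\bibitem[EPS]{EPS}
L.~Escobar, M.~Precup and J.~Shareshian, \emph{Hessenberg varieties of codimension one in the flag variety}, preprint (2022).

\bibitem[G]{G}
M.~Gerstenhaber, \emph{On dominance and varieties of commuting matrices}, Ann. of Math. (2) \textbf{73} (1961), 324--348.

\bibitem[EGA]{EGA}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28} (1966).

\bibitem[HPR]{HPR}
M.~Harada, M.~Precup and C.~Robichaux, \emph{Dimensions of type $A$ Hessenberg varieties over a fixed sheet}, arXiv:2608.25205.

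\bibitem[IP]{IP}
E.~Insko and M.~Precup, \emph{The singular locus of semisimple Hessenberg varieties}, J. Algebra \textbf{521} (2019), 65--96.

\bibitem[Ka]{Ka}
R.~E.~Kalman, \emph{Mathematical description of linear dynamical systems}, J. SIAM Control Ser. A \textbf{1} (1963), 152--192.

\bibitem[Kr]{Kr}
H.~Kraft, \emph{Parametrisierung von Konjugationsklassen in $\mathfrak{sl}_n$}, Math. Ann. \textbf{234} (1978), 209--220.

\bibitem[P]{P}
M.~Precup, \emph{The Betti numbers of regular Hessenberg varieties are palindromic}, Transform. Groups \textbf{23} (2018), 491--499.

\bibitem[S]{S}
N.~Spaltenstein, \emph{The fixed point set of a unipotent transformation on the flag manifold}, Indag. Math. \textbf{38} (1976), 452--456.

\bibitem[T1]{T1}
J.~Tymoczko, \emph{Linear conditions imposed on flag varieties}, Amer. J. Math. \textbf{128} (2006), 1587--1604.

\bibitem[T2]{T2}
J.~Tymoczko, \emph{Hessenberg varieties are not pure dimensional}, Pure Appl. Math. Q. \textbf{2} (2006), 779--794.

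\end{thebibliography}

\end{document}
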